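\documentclass[12pt, twoside, leqno]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}[thm]{Main Theorem}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{nota}[thm]{Notation}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title{On Leont'ev's problem\\ and the regularity of growth\\ of entire functions of order greater than one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study entire functions of order $\rho>1$ with positive indicator and simple zeros, whose derivative at the zeros is as large as the indicator permits. Leont'ev's problem for these orders asks whether such functions have completely regular growth. We show that for every $\rho>1$ the answer is negative in general, and we find all indicators for which it is positive. Irregular functions exist exactly when the many-sheeted indicator diagram runs twice around the same convex curve, except possibly for one straight side. To prove this we show that, for any order and any indicator, the condition on the derivative makes every function in the Azarin limit set homogeneous. Finally, we apply the criterion to analytic indicators and to Lagrange interpolation series.
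\end{abstract}

\section{Introduction}

Entire functions of completely regular growth are a basic tool in interpolation and in the theory of exponential series (the standard reference is \cite{Levin}). They are usually recognized by the distribution of their zeros. The work of A.~F.~Leont'ev suggested another test, which uses only the size of the derivative at the zeros.

Let $\rho>0$ and let $L\not\equiv0$ be an entire function of finite type with respect to the order $\rho$, i.e. $\log|L(z)|\le C(1+|z|^\rho)$. Its {\it indicator} is
\[
h(\theta)=\limsup_{r\to\infty}r^{-\rho}\log|L(re^{i\theta})|.
\]
Recall that $L$ has {\it completely regular growth} if the upper limit becomes a limit, uniform in $\theta$, when $r$ avoids a set of zero relative measure. We denote by $\LL(\rho,h)$ the class of functions $L$ of finite type with indicator $h$ whose zeros $\lambda$ are simple and satisfy
\begin{equation}\label{L}
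\log|L'(\lambda)|=h(\arg\lambda)|\lambda|^\rho+o(|\lambda|^\rho),\qquad\lambda\to\infty.
\end{equation}
This condition comes from the following theorem.

\begin{thm}[\cite{Leontev}]
Let $D\ni0$ be a bounded convex domain and let $L$ be an entire function of exponential type with simple zeros $\lambda_k$ and conjugate diagram $\overline D$. The Dirichlet series $\sum a_ke^{\lambda_kz}$ associated with $f$ converges to $f$ in $D$ for every $f$ analytic on $\overline D$ if and only if $(\ref{L})$ holds with $\rho=1$ and, for some $c>0$, one has $|L(z)|\ge e^{c|z|}$ on a sequence of circles $|z|=r_k\to\infty$.
\end{thm}

Completely regular growth gives the second condition at once. Leont'ev asked whether, for a positive indicator, it follows from (\ref{L}) alone. For functions of exponential type, V.~B.~Sherstyukov proved that it does if the lower indicator is positive or trigonometrically convex \cite{Sh03}, or if the function is not too small on a line \cite{Sh13}. The question makes sense for every order, and it was studied in this generality by A.~V.~Bratishchev \cite{Br83,Br84}.

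In this article we solve the problem for all orders $\rho>1$ and all positive indicators, with no additional lower bound on $|L|$. The answer depends on the indicator, and we know of no earlier description of this dependence. It is stated in terms of the many-sheeted indicator diagram (see e.g. \cite{Maergoiz}), which for $h>0$ can be written in polar form.

\begin{defin}\label{def:loop}
Let $h$ be a positive $2\pi$-periodic $\rho$-trigonometrically convex function. Put $T=2\pi/\rho$ and
\[
R(x)=\min_{|\theta-x|<T/4}\frac{h(\theta)}{\cos\rho(\theta-x)},\qquad \Gamma(x)=R(x)e^{i\rho x},\qquad x\in\R.
\]
We say that $h$ has a {\it double loop} if there are numbers $p\le q\le p+T$ such that
\begin{itemize}
\item $\Gamma(x+T)=\Gamma(x)$ for $x\in[p,q]$;
\item $\Gamma([q,p+T])$ is a line segment or a point.
\end{itemize}
\end{defin}

The curve $\Gamma$ is locally convex and makes one turn about the origin when $x$ increases by $T$. Thus a double loop consists of two consecutive turns along the same closed convex curve, where the second turn may omit a final straight piece.

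\begin{mainthm}\label{main}
Let $\rho>1$ and let $h$ be a positive $2\pi$-periodic $\rho$-trigonometrically convex function. The class $\LL(\rho,h)$ contains a function which is not of completely regular growth if and only if $h$ has a double loop.
\end{mainthm}

A constant indicator has a double loop, so irregular functions exist for every $\rho>1$. The restriction on the order cannot be dropped (see Remark \ref{rem:small}).

The proof uses the limit sets of V.~S.~Azarin \cite{Azarin}. In Section \ref{s:prelim} we observe that, under (\ref{L}), every limit function solves an obstacle problem. In Section \ref{s:hom} we prove a result which needs no assumption on the order or on the sign of the indicator.

\begin{thm}\label{thm:hom}
If $\rho>0$ and $L\in\LL(\rho,h)$, then every function in the limit set of $L$ is positively homogeneous of degree $\rho$.
\end{thm}

Here we adapt the monotonicity formula of G.~S.~Weiss \cite{Weiss}. Since $h$ need not be smooth, we cannot use Sard's theorem to control the critical values of the resulting energy. We control them by counting sign changes, in the manner of the lap number for parabolic equations \cite{Matano}, and by a formula of Crofton type. Main Theorem \ref{main} is proved in Section \ref{s:main}. Section \ref{s:cons} contains an application to Lagrange series and a simpler form of the criterion for smooth indicators, in particular the following one.

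\begin{prop}[cf. Corollary \ref{cor:smooth}]
Let $\rho>1$ and let the indicator $h$ be positive and real analytic. All functions in $\LL(\rho,h)$ have completely regular growth if and only if $2\pi/\rho$ is not a period of $h$.
\end{prop}

\section{Trigonometric convexity and limit sets}\label{s:prelim}

\subsection{Trigonometrically convex functions}

\begin{nota}
Throughout, $\rho>0$ and $T=2\pi/\rho$. A {\it sinusoid} is a function $\ell_b(\theta)=\re(be^{i\rho\theta})$, $b\in\C$, considered on the whole real line. A continuous function $g$ on $\R$ is ($\rho$-){\it trigonometrically convex} if the distribution $\nu_g:=g''+\rho^2g$ is a nonnegative measure. If $g$ is also bounded, then $g(\theta)+C\theta^2$ is convex for $2C\ge\rho^2\sup g$. In particular $g$ is locally Lipschitz and has one-sided derivatives $g'_-\le g'_+$. A sinusoid $s$ {\it supports} $g$ at $\theta$ if $s(\theta)=g(\theta)$ and $g'_-(\theta)\le s'(\theta)\le g'_+(\theta)$.
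\end{nota}

Every indicator is trigonometrically convex. We will use the following classical properties.

\begin{prop}[\mbox{see \cite[Chapter I]{Levin}}]\label{prop:trig}
Let $g$ be trigonometrically convex and let $s$ be a sinusoid.

$(i)$ If $g\le s$ at both ends of an interval shorter than $T/2$, then $g\le s$ on that interval. The same holds for strict inequalities.

$(ii)$ If $s$ supports $g$ at $\theta$, then $s\le g$ on $[\theta-T/2,\theta+T/2]$. In particular $g(\theta)+g(\theta+T/2)\ge0$.
\end{prop}

From now on $h$ is a fixed $2\pi$-periodic trigonometrically convex function, and $H(re^{i\theta})=r^\rho h(\theta)$. The function $H$ is continuous and subharmonic.

\begin{defin}
A {\it profile} is a $2\pi$-periodic trigonometrically convex function $g\le h$ such that $\nu_g=0$ on the set $\{g<h\}\subset\R$. The components of this set are the {\it gaps} of $g$, and the remaining points are {\it contact points}.
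\end{defin}

On each gap a profile coincides with a sinusoid, which supports it at the finite ends of the gap. At a contact point we have $h'_-\le g'_-\le g'_+\le h'_+$, hence
\begin{equation}\label{contact}
\text{a sinusoid supporting $g$ at a contact point supports $h$ there.}
\end{equation}

\subsection{Limit sets}

We recall three standard facts (see \cite[Chapter 2]{Azarin}). If subharmonic functions $u_n$ converge in $L^1_{\rm loc}(\C)$ to a subharmonic function $u$, then their Riesz measures converge weakly, $u_n\to u$ in $L^1$ on every circle, and
\begin{equation}\label{Hartogs}
\limsup_{n\to\infty}u_n(z_n)\le u(z)\qquad\text{whenever } z_n\to z.
\end{equation}

\begin{nota}
The formula $(S_tu)(z)=e^{-\rho t}u(e^tz)$ defines a continuous flow on the metrizable space $L^1_{\rm loc}(\C)$. For an entire function $L$ of finite type put $u_t=S_t\log|L|$. The {\it limit set} $\Fr L$ consists of the limits of all convergent sequences $u_{t_n}$ with $t_n\to\infty$.
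\end{nota}

\begin{thm}[\mbox{\cite[Chapter 3 and Theorem 5.6.1.1]{Azarin}}]\label{thm:Az}
Let $L$ be of finite type with indicator $h$. The family $\{u_t\}_{t\ge0}$ is relatively compact. The set $\Fr L$ is nonempty, compact, connected and invariant under the flow. Its elements are subharmonic functions vanishing at $0$, and
\begin{equation}\label{max}
\max_{u\in\Fr L}u(z)=H(z),\qquad z\in\C.
\end{equation}
The function $L$ has completely regular growth if and only if $\Fr L=\{H\}$.
\end{thm}

For integer $\rho$ we will also need the following classical formula (see e.g. \cite{RT}). If $L(0)=1$ and $\gamma$ is the coefficient of $z^\rho$ in the Taylor series of $\log L$, then
\begin{equation}\label{Fourier}
c_L(r):=\frac1{\pi r^\rho}\int_0^{2\pi}\log|L(re^{i\theta})|\,e^{-i\rho\theta}d\theta
=\gamma+\frac1\rho\sum_{|\lambda|\le r}\Big(\frac1{\lambda^{\rho}}-\frac{\bar\lambda^\rho}{r^{2\rho}}\Big).
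\end{equation}

Condition (\ref{L}) enters through the next lemma.

\begin{lem}\label{lem:obstacle}
Let $L\in\LL(\rho,h)$.

$(i)$ If $t_n\to\infty$, $u_{t_n}\to u$ and $e^{-t_n}\lambda_n\to z\ne0$ for some zeros $\lambda_n$ of $L$, then $u(z)=H(z)$.

$(ii)$ Every $u\in\Fr L$ is continuous and equals $H$ on the support of $\Delta u$. Moreover, $H-u$ is subharmonic.

$(iii)$ On $\Fr L$, convergence in $L^1_{\rm loc}$ implies locally uniform convergence and convergence in $W^{1,2}_{\rm loc}$.
\end{lem}

\begin{proof}
By Cauchy's inequality, $|L'(\lambda_n)|\le|L(w_n)|$ for some $w_n$ with $|w_n-\lambda_n|=1$. Thus (\ref{L}) and (\ref{Hartogs}) give $u(z)\ge H(z)$, and $(i)$ follows from (\ref{max}).

Every nonzero point of the support of $\Delta u$ is a limit of rescaled zeros, so $u=H$ on the support. By the continuity principle \cite[Theorem 3.1.3]{Ransford}, $u$ is continuous. The continuous function $H-u\ge0$ is subharmonic where it is positive, since $u$ is harmonic there. Hence it is subharmonic in $\C$.

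Let $v_n\to v$ in $\Fr L$. Applying (\ref{Hartogs}) to $v_n$ and to $H-v_n$, we get locally uniform convergence. Continuous subharmonic functions belong to $W^{1,2}_{\rm loc}$, and for $w_n=v_n-v$ and a test function $\chi$ we have
\[
\int\chi|\nabla w_n|^2=\frac12\int w_n^2\,\Delta\chi-\int\chi w_n\,\Delta w_n .
\]
The right-hand side tends to $0$, because $|\Delta w_n|\le\Delta H$.
\end{proof}

\section{Homogeneity of the limit functions}\label{s:hom}

In this section $\rho>0$ is arbitrary, $h$ may change sign, and $L\in\LL(\rho,h)$. By Lemma \ref{lem:obstacle}, a fixed point of the flow in $\Fr L$ has the form $r^\rho g(\theta)$, where $g$ is a profile. We identify it with $g$ and denote the compact set of these fixed points by $\FF$. Theorem \ref{thm:hom} says that $\FF=\Fr L$.

\subsection{A monotone energy}

\begin{nota}
For $u\in\Fr L$ put $U(t,\theta)=e^{-\rho t}u(e^{t+i\theta})$ and
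\[
W(u)=\int_0^1\!\!\int_0^{2\pi}\big(U_\theta^2-U_t^2-\rho^2U^2\big)\,d\theta\,dt.
\]
We write $\Omega_\pm(u)$ for the set of limit points of $S_tu$ as $t\to\pm\infty$.
\end{nota}

By Lemma \ref{lem:obstacle}, $U$ is bounded and $W$ is continuous on $\Fr L$. The sets $\Omega_\pm(u)$ are nonempty, compact, connected and invariant. For $g\in\FF$ we have
\begin{equation}\label{Wg}
W(g)=\int_0^{2\pi}(g'^2-\rho^2g^2)\,d\theta=-\int_{[0,2\pi)}h\,d\nu_g .
\end{equation}

\begin{prop}\label{prop:Weiss}
For $u\in\Fr L$ the function $t\mapsto W(S_tu)$ is nondecreasing, and it is constant only if $u\in\FF$. Consequently $\Omega_\pm(u)\subset\FF$.
\end{prop}

\begin{proof}
The distribution $\nu=U_{tt}+U_{\theta\theta}+2\rho U_t+\rho^2U$ on the cylinder is a nonnegative measure, and $U(t,\theta)=h(\theta)$ on its support. Therefore, for $s>0$, the difference $V=U(\cdot+s,\cdot)-U$ is nonpositive on that support. Let $\chi=\chi(t)\ge0$ be a test function. The function $\chi V$ is continuous, compactly supported and in $W^{1,2}$, so we may integrate by parts:
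\[
0\ge\int\chi V\,d\nu=\iint\big(-\chi\nabla U\cdot\nabla V-\chi'VU_t+2\rho\chi VU_t+\rho^2\chi VU\big).
\]
Since $2\nabla U\cdot\nabla V\le|\nabla(U+V)|^2-|\nabla U|^2$, the first term contributes at least $\frac12\iint(\chi(t)-\chi(t-s))|\nabla U|^2$. Divide by $s$ and let $s\to0$. Then $V/s\to U_t$ in $L^2_{\rm loc}$, and we obtain
\[
0\ge\frac12\iint\chi'\big(U_\theta^2-U_t^2-\rho^2U^2\big)+2\rho\iint\chi U_t^2 .
\]
It follows that
\[
\frac d{ds}W(S_su)\ge4\rho\int_s^{s+1}\!\!\int_0^{2\pi}U_t^2\,d\theta\,dt
\]
in the sense of distributions, which proves the first assertion. By monotonicity, $W$ is constant on each of the invariant sets $\Omega_\pm(u)$, so they lie in $\FF$.
\end{proof}

The next lemma is a version of the principle that a limit set is chain recurrent (cf. \cite{Conley} and \cite[Chapter 4]{Azarin}).

\begin{lem}\label{lem:cycle}
Let $N:\FF\to\R$ be continuous and take finitely many values. Suppose that for each $u\in\Fr L$ the value of $N$ on $\Omega_-(u)$ does not exceed its value on $\Omega_+(u)$. Then $N$ is constant.
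\end{lem}

\begin{proof}
Let $A$ be the set where $N$ is largest, and suppose that $B=\FF\setminus A$ is nonempty. Both sets are compact. Let $\mathcal R$ be the closure of the set of pairs $(u,S_su)$ with $u\in\Fr L$ and $s\ge0$.

We first show that $\mathcal R$ meets $A\times B$. Take disjoint closed $\varepsilon$-neighbourhoods $A_\varepsilon$ and $B_\varepsilon$ of $A$ and $B$ in $L^1_{\rm loc}$. The curve $u_t$ visits both at arbitrarily large times. Hence there are $t_n'>t_n\to\infty$ such that $u_{t_n}\in A_\varepsilon$, $u_{t_n'}\in B_\varepsilon$, and $u_t$ lies in neither set for $t_n<t<t_n'$. We may assume that $u_{t_n}\to u$ and $t_n'-t_n\to s\in[0,\infty]$. If $s=\infty$, the forward orbit of $u$ stays at distance at least $\varepsilon$ from $\FF$, contrary to Proposition \ref{prop:Weiss}. So $s<\infty$, $u\in A_\varepsilon$ and $S_su\in B_\varepsilon$. It remains to let $\varepsilon\to0$.

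Choose $(a,b)\in\mathcal R\cap(A\times B)$ with $W(b)-W(a)$ minimal, and take orbit segments whose ends tend to $a$ and $b$. On each segment pick a point $y_n$ equidistant from $A$ and $B$. We may assume that $y_n\to y$, and then $y\notin\FF$. Since $a$ and $b$ are fixed points, the times from $y_n$ to both ends of its segment tend to infinity. Thus $(a,S_ty)$ and $(S_ty,b)$ belong to $\mathcal R$ for all $t\in\R$. For $g_\pm\in\Omega_\pm(y)$ we get $(a,g_-)\in\mathcal R$, $(g_+,b)\in\mathcal R$ and
\[
W(a)\le W(g_-)<W(g_+)\le W(b).
\]
By minimality, $g_-\notin B$ and $g_+\notin A$. Hence $N(g_-)>N(g_+)$, a contradiction.
\end{proof}

\subsection{Counting sign changes}

We want to apply Lemma \ref{lem:cycle} to $W$, so we must show that $W(\FF)$ is finite. We first apply the lemma to certain integer-valued functions.

\begin{defin}
A sinusoid $\ell$ is {\it cutting} if it supports $h$ at no point and $\ell(\theta)>h(\theta)$ for some $\theta$.
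\end{defin}

A cutting sinusoid $\ell$ supports no profile $g$ at any point. At contact points this follows from (\ref{contact}). If $\ell$ supported $g$ at a point of a gap, it would equal $g$ on that gap. The gap would not be the whole line, since $\ell>h$ somewhere, and $\ell$ would support $g$ at its finite end, which is a contact point.

Consequently, all zeros of $g-\ell$ are isolated and $g-\ell$ changes sign at each of them. By Proposition \ref{prop:trig}$(i)$, the intervals where $g>\ell$ have length at least $T/2$. Hence
\begin{equation}\label{few}
\text{$g-\ell$ has at most $4|I|/T+4$ zeros in any interval $I$.}
\end{equation}
All this applies to $g=h$ too. The set $\{h<\ell\}$ is relatively dense in $\R$, because $h-\ell$ is almost periodic. Its components have length at most $T/2$ by Proposition \ref{prop:trig}$(ii)$. Choosing one point in each component, we get an increasing sequence $(\theta_i)_{i\in\Z}$, unbounded in both directions, with bounded differences.

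\begin{prop}\label{prop:Sturm}
Let $\ell$ be cutting. For each $i$, the number of zeros of $g-\ell$ in $[\theta_i,\theta_{i+1}]$ is the same for all $g\in\FF$.
\end{prop}

\begin{proof}
Let $i=0$. Since $g<\ell$ at $\theta_0$ and $\theta_1$, the number of zeros is even, say $2N(g)$. Let $g_n\to g$ in $\FF$. Each sign change of $g-\ell$ persists for large $n$. Two zeros of $g_n-\ell$ cannot tend to the same point. Indeed, at an extremum between them $\ell'$ lies between the one-sided derivatives of $g_n$. The functions $g_n+C\theta^2$ are convex, so in the limit $\ell$ would support $g$. Thus $N$ is locally constant and the zeros depend continuously on $g$.

Fix $u\in\Fr L$ and let $N_\pm$ be the value of $N$ on $\Omega_\pm(u)$. By Lemma \ref{lem:cycle} it suffices to prove that $N_-\le N_+$. Consider
\[
Q(t,\theta)=e^{\rho t}\big(U(t,\theta)-\ell(\theta)\big)\quad\text{in the strip}\quad\Sigma=\R\times[\theta_0,\theta_1].
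\]
As a function of $t+i\theta$, it is subharmonic, and it is harmonic where $U<h$. It is negative on $\partial\Sigma$, and $|Q|\le Ce^{\rho t}$.

Let $z_1<\dots<z_{2N_+}$ be the zeros of $g-\ell$, regarded as continuous functions of $g\in\Omega_+(u)$. Extend them continuously to $\Fr L$ and write $z_j(t)=z_j(S_tu)$. Fix a small $\delta>0$. By compactness and Lemma \ref{lem:obstacle}$(iii)$, there is $t_+$ with the following property. If we remove the sets $|\theta-z_j(t)|<\delta$ from $\Sigma\cap\{t\ge t_+\}$, then $2N_++1$ connected sets remain, and $Q$ has on them the signs $-,+,-,\dots,+,-$. We call these sets the {\it lanes} at $+\infty$. In the same way we get $2N_-+1$ lanes at $-\infty$.

We claim that every component $G$ of $\{Q\ne0\}\subset\Sigma$ which does not meet $\partial\Sigma$ contains a lane at $+\infty$. The part of $\Sigma$ where $h(\theta)<\ell(\theta)$ consists of two strips adjoining $\partial\Sigma$, and $Q<0$ on them. Hence $\ell\le h$ on $G$. If $Q<0$ on $G$, then $U<h$ there, so $Q$ is harmonic on $G$. In either case the function $w$, equal to $|Q|$ on $G$ and to $0$ elsewhere, is subharmonic in the plane. By the maximum principle $m(t)=\max_\theta w(t,\theta)$ is nondecreasing, so it is positive for large $t$. If $G$ contained no lane at $+\infty$, it would meet none, and its sections for $t\ge t_+$ would have measure at most $4N_+\delta$. The mean value inequality on unit discs would then give
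\[
m(t)\le\frac{8N_+\delta}{\pi}\,m(t+1),\qquad t\ge t_++1.
\]
If $\delta$ was chosen so that $8N_+\delta<\pi e^{-2\rho}$, this contradicts $m(t)\le Ce^{\rho t}$. The claim is proved.

Two positive lanes at $-\infty$ cannot lie in the same component of $\{Q>0\}$. Otherwise there would be a simple curve in $\{Q>0\}$ coming from $t=-\infty$ along one lane and returning along the other. It would separate a negative lane from $\partial\Sigma$ and from $t=+\infty$, contrary to the claim. Thus $\{Q>0\}$ has at least $N_-$ components. Each of them contains a positive lane at $+\infty$, and so $N_-\le N_+$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hom}}

For $g\in\FF$ and $b\in\C$ let $kZ_k(g,b)$ be the number of zeros of $g-\ell_b$ in $[0,2\pi k)$. The equality $\ell_b(\theta)=g(\theta)$ means that
\begin{equation}\label{param}
b=(g(\theta)+iy)e^{-i\rho\theta}\quad\text{for some }y\in\R,
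\end{equation}
and then $\ell_b'(\theta)=-\rho y$. The map $(\theta,y)\mapsto b$ is locally Lipschitz, and its Jacobian has modulus $|g'(\theta)+\rho y|$. For large $M$ the area formula and (\ref{Wg}) give
\begin{equation}\label{Crofton}
\begin{split}
\int_{|b|<M}Z_k(g,b)\,dA(b)&=\int_0^{2\pi}\!\!\int_{y^2<M^2-g^2}|g'+\rho y|\,dy\,d\theta\\
&=2\pi\rho M^2+\frac{W(g)}\rho .
\end{split}
\end{equation}

Let $K=\{b:\ell_b\le h\text{ on }\R\}$. This is a compact convex set, possibly empty, and we take $M$ so large that $K\subset\{|b|<M\}$. A shift of $\theta$ by $2\pi$ corresponds to a rotation of $b$ which preserves $K$. Therefore
\[
\kappa(g):=\int_KZ_k(g,b)\,dA(b)
\]
does not depend on $k$, and it can be computed by counting zeros in any half-open interval of length $2\pi$.

The pairs $(\theta,y)$ with $h'_-(\theta)\le-\rho y\le h'_+(\theta)$ form a null set. By (\ref{param}) with $g=h$, the sinusoid $\ell_b$ is thus cutting for almost every $b\notin K$. For such $b$ and for $g,\tilde g\in\FF$, Proposition \ref{prop:Sturm} and (\ref{few}) show that $Z_k(g,b)-Z_k(\tilde g,b)$ is uniformly bounded and tends to $0$ as $k\to\infty$. Now (\ref{Crofton}) and dominated convergence yield
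\[
W(g)-W(\tilde g)=\rho\big(\kappa(g)-\kappa(\tilde g)\big).
\]

Suppose that $g$ has a contact point, and count zeros in a period starting at that point. If $b$ is an interior point of $K$, then $\ell_b<h$. So all zeros of $g-\ell_b$ lie in gaps, where $g-\ell_b$ is a nonzero sinusoid, and they are simple. Their number is therefore constant on the interior of $K$. Hence $\kappa(g)$ is an integer multiple of the area of $K$. If $g$ has no contact point, then $W(g)=0$ by (\ref{Wg}).

Since $W$ is bounded, we conclude that $W(\FF)$ is finite. By Proposition \ref{prop:Weiss} and Lemma \ref{lem:cycle}, $W$ is constant on $\FF$. For any $u\in\Fr L$ the monotone function $W(S_tu)$ then has equal limits at $\pm\infty$, and so $u\in\FF$. \qed

\section{On indicators which admit irregular growth}\label{s:main}

From now on $h>0$. We first describe profiles in terms of the function $R$ from Definition \ref{def:loop}, and then prove the two implications of Main Theorem \ref{main}.

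\subsection{Profiles and the indicator diagram}

\begin{nota}
For $x,\theta\in\R$ we put
\begin{itemize}
\item $J_x=[x-T/4,x+T/4]$;
\item $\sigma_x(\theta)=R(x)\cos\rho(\theta-x)$;
\item $\Phi(\theta)=\{x:\ \theta\in J_x,\ \sigma_x(\theta)=h(\theta)\}$.
\end{itemize}
\end{nota}

By the definition of $R$, we have $\sigma_x\le h$ on $J_x$, with equality at some interior point. So every $x$ lies in some $\Phi(\theta)$. By Proposition \ref{prop:trig}$(ii)$, the sinusoids supporting $h$ at $\theta$ are exactly the $\sigma_x$ with $x\in\Phi(\theta)$. Here $x$ is a continuous increasing function of the slope $\sigma_x'(\theta)$. Thus $\Phi(\theta)$ is a compact interval, and $\Gamma$ maps it onto a segment or a point.

\begin{lem}\label{lem:R}
$(i)$ If $\theta<\theta'$, $x\in\Phi(\theta)$ and $x'\in\Phi(\theta')$, then $x\le x'$.

$(ii)$ The function $R$ is Lipschitz. If it is differentiable at $x\in\Phi(\theta)$, then $R'(x)=\rho R(x)\tan\rho(x-\theta)$.

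$(iii)$ For $0<c<h(\theta)$ the set $\{x:\ |x-\theta|<T/4,\ \sigma_x(\theta)>c\}$ is an open interval.
\end{lem}

\begin{proof}
If $x>x'$, then $\theta$ and $\theta'$ are interior points of $J_x\cap J_{x'}$, where $\sigma_x/\sigma_{x'}$ is strictly increasing. But this ratio is at least $1$ at $\theta$ and at most $1$ at $\theta'$. This proves $(i)$.

Locally, $1/R(x)$ is the maximum of the sinusoids $\cos\rho(x-\psi)/h(\psi)$ over $\psi$ in a fixed compact interval. So $1/R$ is trigonometrically convex, and $R$ is Lipschitz. The formula in $(ii)$ holds because $y\mapsto\sigma_y(\theta)$ has a local maximum at $x$. Finally, $(iii)$ follows from Proposition \ref{prop:trig}$(i)$ applied to $1/R$.
\end{proof}

\begin{lem}\label{lem:blocks}
Let $g$ be a profile which is not a sinusoid.

$(i)$ For each gap $(\alpha,\beta)$ there are $x\in\Phi(\alpha)$ and an integer $k\ge1$ such that $x+kT\in\Phi(\beta)$, $g=\sigma_x$ on the gap, and
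\[
R(x)=R(x+kT)<R(x+jT)\qquad\text{for }0<j<k.
\]

$(ii)$ The intervals $(x,x+kT)$ belonging to different gaps are disjoint. Their union $C(g)$ is the set of all $y$ such that $g<\sigma_y$ at some point of $J_y$.

$(iii)$ If $\theta$ is a contact point of $g$, then $\Phi(\theta)\not\subset C(g)$.
\end{lem}

We call $(x,x+kT)$ a {\it block} of $g$ of {\it size} $k$, and $\sigma_x=\sigma_{x+kT}$ its sinusoid. The size is the number of intervals of negativity of $g$ in the gap. By $(ii)$, the ends of a block are not in $C(g)$, and $kT\le2\pi$.

\begin{proof}
The gaps are bounded, since $g$ is periodic and is not a sinusoid. By (\ref{contact}), the sinusoid of a gap supports $h$ at $\alpha$ and at $\beta$. So it equals $\sigma_x=\sigma_{x+kT}$ with $x\in\Phi(\alpha)$, $x+kT\in\Phi(\beta)$ and $k\ge0$. If $k=0$, then $\beta-\alpha<T/2$ and $h\le g$ on the gap, which is absurd. For $0<j<k$ the interval $J_{x+jT}$ lies in the gap, whence $R(x)<R(x+jT)$. This proves $(i)$.

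Disjointness follows from Lemma \ref{lem:R}$(i)$ or, for gaps with a common end, from $g'_-\le g'_+$. Let $y\in(x,x+kT)$. If $y\notin x+T\Z$, then $g$ is negative somewhere in $J_y$. Otherwise $g(y)=R(x)<\sigma_y(y)$.

Conversely, let $y\notin C(g)$ and $\theta\in J_y$. At a contact point $\theta$ we have $g(\theta)\ge\sigma_y(\theta)$. Suppose that $\theta$ lies in a gap $(\alpha,\beta)$ with block $(x,x+kT)$. By symmetry we may assume that $y\le x$. Then
\[
y-T/4\le x-T/4<\alpha<\theta\le y+T/4\le x+T/4 .
\]
The inequality $\sigma_y\le\sigma_x$ holds at $\alpha$, where $\sigma_x=h$, and at $y+T/4$, where $\sigma_y=0$. By Proposition \ref{prop:trig}$(i)$ it holds at $\theta$. This proves $(ii)$.

A sinusoid supporting $g$ at a contact point $\theta$ is $\sigma_y$ for some $y\in\Phi(\theta)$. It lies below $g$ on $J_y$, so $y\notin C(g)$.
\end{proof}

\subsection{Necessity of a double loop}

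\begin{thm}\label{thm:nec}
Let $h>0$ and $L\in\LL(\rho,h)$. If $L$ is not of completely regular growth, then $h$ has a double loop.
\end{thm}

\begin{proof}
By Section \ref{s:hom}, $\Fr L=\FF$ is a connected compact set of profiles on which $W$ is constant. By (\ref{max}),
\begin{equation}\label{cover}
\text{every $\theta\in\R$ is a contact point of some $g\in\FF$.}
\end{equation}

\underline{Step I.} We show that $\FF$ contains no sinusoid. By (\ref{Wg}), a profile $g$ is a sinusoid exactly when $W(g)=0$. Hence if one element of $\FF$ is a sinusoid, then all are. Assume this. Then $\rho$ is an integer, since otherwise $\FF=\{0\}$. The limit functions are harmonic, so $L$ has $o(r^\rho)$ zeros in $|z|\le r$.

Dividing $L$ by a constant or by a multiple of $z$, we may assume that $L(0)=1$. Number the zeros by nondecreasing modulus and put $b_n=\gamma+\rho^{-1}\sum_{j\le n}\lambda_j^{-\rho}$. By (\ref{Fourier}), $b_{n-1}=c_L(|\lambda_n|)+o(1)$. Moreover, if $u_{\log r}\to\re(bz^\rho)$ along a sequence of radii, then $c_L(r)\to b$ along it. Thus $(b_n)$ is bounded, and Lemma \ref{lem:obstacle}$(i)$ gives
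\[
\re(b_{n-1}\lambda_n^\rho)=\big(h(\arg\lambda_n)+o(1)\big)|\lambda_n|^\rho .
\]
For large $n$ we get
\[
|b_n|^2-|b_{n-1}|^2\ge\frac{2\re(b_{n-1}\lambda_n^\rho)}{\rho|\lambda_n|^{2\rho}}\ge\frac{\min h}{\rho|\lambda_n|^\rho}.
\]
Hence $\sum|\lambda_n|^{-\rho}<\infty$, which is also true if there are finitely many zeros. So $c_L(r)$ converges and $\FF$ consists of one sinusoid. By (\ref{cover}) this sinusoid is $h$, contrary to $h>0$.

\smallskip
\underline{Step II.} Since $\FF\ne\{h\}$, some element of $\FF$ has a block. Let $k$ be the largest size of a block of an element of $\FF$, and let $X$ be the set of left ends of all such blocks of size $k$. It is contained in the open set
\[
Y=\{x:\ R(x)<R(x+jT)\text{ for }0<j<k\},
\]
which is $\R$ if $k=1$. We prove the following statement.

\smallskip
$(*)$ {\it If an interval $[p',q']\subset Y$ meets $X$ and $p',q'\notin X$, then every $g\in\FF$ has a block of size $k$ with left end in $[p',q']$.}
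\smallskip

It suffices to show that the set of such $g$ is open and closed in $\FF$. If $g$ has the block $(x,x+kT)$, then every nearby profile is less than $h$ on $[x+T/4,x+kT-T/4]$, and it equals there a sinusoid close to $\sigma_x$. By the maximality of $k$, it has a block of size $k$ with left end close to $x$. This gives openness. If $g_n\to g$ and the left ends tend to $x\in[p',q']$, then $g=\sigma_x$ on $[x+T/4,x+kT-T/4]$. Since $x\in Y$, this interval lies in a gap of $g$. By maximality again, $(x,x+kT)$ is a block of $g$.

\smallskip
\underline{Step III.} We show that $k=1$. Suppose that $k\ge2$. If $X$ had empty interior, we could apply $(*)$ with $q'-p'<T/4$. Then all elements of $\FF$ would be negative at $p'+T/2$, contrary to (\ref{cover}). So $X$ contains an open interval, and $R(\cdot+kT)=R$ on it. Choose in this interval a point $x$ where $R$ is differentiable, and take $g_0\in\FF$ with the block $(x,x+kT)$. By Lemma \ref{lem:R}$(ii)$, the corresponding gap has the form $(\alpha,\alpha+kT)$. Put $\alpha_j=\alpha+jT$ and $c=h(\alpha)$. Then
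\[
h(\alpha_0)=h(\alpha_k)=c=g_0(\alpha_j)<h(\alpha_j),\qquad0<j<k.
\]
For $0<j<k$ consider the open interval
\[
I_j=\{y:\ |y-\alpha_j|<T/4,\ \sigma_y(\alpha_j)>c\}.
\]
It contains $x+jT$ and $\Phi(\alpha_j)$. Let $I_j'\subset I_j$ be a compact interval containing both.

We will use the following observation. Let $s$ be the sinusoid of a block of some $g\in\FF$. Suppose that $s$ has a maximum at a point $y$ of the closure of the block, and that $|y-\alpha_j|<T/4$ and $s(\alpha_j)>c$ for some $0<j<k$. Then
\begin{equation}\label{ends}
\text{each end of the block is a point $y+(l-j)T\in I_l$ with $0<l<k$.}
\end{equation}
Indeed, $s\le h$ on $J_{y'}$ for every maximum point $y'$ of $s$ in the closed block, while $s>c=h$ at $\alpha_0$ and $\alpha_k$. So the closed block contains neither $y-jT$ nor $y+(k-j)T$. Finally, $s=\sigma_{y'}$ if $y'$ is an end of the block.

We claim that for $g\in\FF$ the following conditions are equivalent, each being required for all $0<j<k$:
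\[
{\rm(a)}\ \ g(\alpha_j)\le c;\qquad{\rm(b)}\ \ I_j'\subset C(g);\qquad{\rm(c)}\ \ I_j\subset C(g).
\]

(a) $\Longrightarrow$ (b). This follows from Lemma \ref{lem:blocks}$(ii)$.

(b) $\Longrightarrow$ (c). Let $B_j$ be the block containing $I_j'$. Suppose that the left end $y$ of some $B_j$ lies in $I_j$, and take the largest such $j$. Then $y<x+jT$. By (\ref{ends}), the right end $y'$ of $B_j$ lies in $I_l$ for some $j<l<k$, and $y'<x+lT$. Since $y'\notin C(g)$, the left end of $B_l$ lies in $[y',x+lT)\subset I_l$. This contradicts the choice of $j$. Symmetrically, no $B_j$ has its right end in $I_j$. Hence $I_j\subset B_j$.

(c) $\Longrightarrow$ (a). By Lemma \ref{lem:blocks}$(iii)$, the point $\alpha_j$ lies in a gap of $g$. If $g(\alpha_j)>c$, then (\ref{ends}) applies to the block of this gap. So some $I_l$ contains an end of a block, contrary to (c).

Condition (a) is closed, and (b) is open by Lemma \ref{lem:blocks}$(ii)$. They hold for $g_0$, hence for all $g\in\FF$. But then $g(\alpha_1)\le c<h(\alpha_1)$ for all $g\in\FF$, contrary to (\ref{cover}).

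\smallskip
\underline{Step IV.} Since $k=1$, the set $X$ lies in the closed set $P=\{x:R(x+T)=R(x)\}$. Take a component of $P$ which meets $X$. If it contains an interval of length $T$, we have a double loop. Otherwise it is $[p,q]$ with $p\le q<p+T$. Applying $(*)$ with points $p'<p$ and $q'>q$ outside $P$ and arbitrarily close to $p$ and $q$, we get $(q,p+T)\subset C(g)$ for all $g\in\FF$. By (\ref{cover}) and Lemma \ref{lem:blocks}$(iii)$, no set $\Phi(\theta)$ is contained in $(q,p+T)$.

Let $y<y'$ be points of $(q,p+T)$, with $y\in\Phi(\theta)$ and $y'\in\Phi(\theta')$. By Lemma \ref{lem:R}$(i)$ we have $\theta\le\theta'$, and $\Phi(\psi)\subset[y,y']$ whenever $\theta<\psi<\theta'$. Hence $\theta=\theta'$. Thus $[q,p+T]$ lies in a single set $\Phi(\theta)$, and its image under $\Gamma$ is a segment.
\end{proof}

\subsection{Construction of irregular functions}

The idea is to remove one turn from the diagram and to let the removed turn slide slowly back and forth as $|z|$ grows. The zeros are kept apart by spacing their moduli, as in Levin's regular sets \cite[Chapter II]{Levin}.

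\begin{thm}\label{thm:suf}
Let $\rho>1$ and let $h>0$ have a double loop. Then $\LL(\rho,h)$ contains a function which is not of completely regular growth.
\end{thm}

\begin{proof}
\underline{Step I.} We construct a path of profiles. Let $p,q$ be as in Definition \ref{def:loop} and let $x\in[p,q]$, so that $\sigma_x=\sigma_{x+T}$. Choose $\alpha$ and $\beta$ with $x\in\Phi(\alpha)$ and $x+T\in\Phi(\beta)$. Since $T<2\pi$, Lemma \ref{lem:R}$(i)$ gives $\beta\le\alpha+2\pi$. Let $g_x$ be the $2\pi$-periodic function with
\[
g_x=\sigma_x\ \text{ on }[\alpha,\beta],\qquad g_x=h\ \text{ on }[\beta,\alpha+2\pi].
\]
We have $g_x\le h$, and the jumps of $g_x'$ at the junctions are nonnegative (if $\beta=\alpha+2\pi$, this is because $x+T<x+2\pi$). So $g_x$ is a profile. It does not depend on the choice of $\alpha$ and $\beta$, since $h=\sigma_x$ between two admissible values of either. Limits of admissible values are admissible, so $x\mapsto g_x$ is continuous in the uniform norm. The function $g_x$ has exactly one interval of negativity per period. As $\rho>1$, it is not a sinusoid, and so $\nu_x:=\nu_{g_x}\ne0$.

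Next we check that
\begin{equation}\label{maxg}
\max_{p\le x\le q}g_x=h .
\end{equation}
Let $g_p(\theta)<h(\theta)$. After a shift of $\theta$ by a multiple of $2\pi$, Lemma \ref{lem:R}$(i)$ gives $\Phi(\theta)\subset[p,p+T)$. Suppose that $\Phi(\theta)$ meets $(q,p+T)$. Since $\Gamma([q,p+T])$ is a segment, Lemma \ref{lem:R}$(ii)$ shows that $\sigma_y(\theta)$ is constant for $y\in[q,p+T]$, and so $q\in\Phi(\theta)$. In all cases $\Phi(\theta)$ contains a point $x\in[p,q]$. Then $\theta$ is an admissible value of $\alpha$ for this $x$, and $g_x(\theta)=h(\theta)$.

\smallskip
\underline{Step II.} We choose the angular distributions. Put
\[
x_j=p+(q-p)\sin^2\log\log(j+2),\qquad j\ge1 .
\]
Every point of $[p,q]$ is a limit point of this sequence. Moreover, $x_i-x_j\to0$ when $j\to\infty$ and $i/j$ stays in a compact subset of $(0,\infty)$. From now on we regard $\nu_x$ as a measure on the circle $[0,2\pi)$. If $\rho$ is not an integer, we put $\tau_j=\nu_{x_j}$.

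If $\rho$ is an integer, a small correction is needed. In this case $\int e^{-i\rho\theta}d\nu_x=0$. We claim that $\int\ell_\varepsilon^2\,d\nu_x>0$ for $\varepsilon\in\C\setminus\{0\}$. Otherwise $\nu_x$ is carried by a progression with step $T/2$, and the values of $g_x$ alternate in sign along it. Since $g_x=h>0$ on the support of $\nu_x$, the support lies in a progression with step $T$. This contradicts $\int e^{-i\rho\theta}d\nu_x=0$. By compactness, the real linear maps $\varepsilon\mapsto\int e^{-i\rho\theta}\ell_\varepsilon\,d\nu_x$ therefore have uniformly bounded inverses.

Write $\hat g=\pi^{-1}\int_0^{2\pi}ge^{-i\rho\theta}d\theta$ and $b_j=j^{-1}\sum_{i\le j}\hat g_{x_i}$. The slow variation of $x_j$ gives $b_j-\hat g_{x_j}\to0$, and hence $j(b_{j+1}-b_j)\to0$. So there are $\varepsilon_j\to0$ such that the measures $\tau_j=(1+\ell_{\varepsilon_j})\nu_{x_j}$ satisfy
\begin{equation}\label{moment}
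\int e^{-i\rho\theta}\,d\tau_j=\pi\rho^2j\,(b_{j+1}-b_j).
\end{equation}
In both cases, for large $j$ the measures $\tau_j$ are nonnegative, and their masses $|\tau_j|$ lie between two positive constants. We use only such $j$.

\smallskip
\underline{Step III.} We define the function and find its limit set. Let
\[
n_j=\Big\lfloor\frac{(2j+1)|\tau_j|}{2\pi\rho}\Big\rfloor .
\]
For $1\le m\le n_j$ let $\theta_{j,m}$ be the least $\theta\in[0,2\pi]$ with $\tau_j([0,\theta])\ge m|\tau_j|/n_j$. It lies in the support of $\tau_j$, so it is a contact point of $g_{x_j}$. For a Lipschitz function $f$ on the circle,
\begin{equation}\label{quant}
\sum_mf(\theta_{j,m})=\frac j{\pi\rho}\int f\,d\tau_j+O(1).
\end{equation}
Define $\lambda_{j,m}$ by
\[
\arg\lambda_{j,m}=\theta_{j,m},\qquad|\lambda_{j,m}|^\rho=j^2+(2j+1)m/n_j .
\]
Any two of the numbers $|\lambda_{j,m}|^\rho$ differ by at least a fixed positive constant. In particular there are $O(r^\rho)$ of these points in $|z|\le r$. Let $\Pi$ be the canonical product of genus $\lfloor\rho\rfloor$ with these zeros. If $\rho$ is not an integer, we put $L=\Pi$.

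If $\rho$ is an integer, then (\ref{moment}) and (\ref{quant}) give
\[
\frac1\rho\sum_m\lambda_{j,m}^{-\rho}=b_{j+1}-b_j+O(j^{-2}),\qquad\sum_m\bar\lambda_{j,m}^{\,\rho}=o(j^3).
\]
Thus $\rho^{-1}\sum_{|\lambda|\le r}\lambda^{-\rho}-b_{j(r)}$, where $j(r)=\lfloor r^{\rho/2}\rfloor$, has a finite limit $-\gamma$. We put $L(z)=e^{\gamma z^\rho}\Pi(z)$. By (\ref{Fourier}),
\begin{equation}\label{cL}
c_L(r)-\hat g_{x_{j(r)}}\longrightarrow0,\qquad r\to\infty .
\end{equation}
In both cases $L$ has finite type by Lindel\"of's theorem \cite[Chapter I]{Levin}.

Suppose that $u_{\log r}\to u$ and $x_{j(r)}\to x$ along a sequence $r\to\infty$. For $j$ comparable with $j(r)$, the measures $\tau_j$ tend weakly to $\nu_x$. By (\ref{quant}), the Riesz measure of $u$ is $(2\pi\rho)^{-1}d(r^\rho)\,d\nu_x(\theta)$, which is also the Riesz measure of $r^\rho g_x(\theta)$. The difference of these two functions is harmonic, vanishes at $0$ and is at most $C|z|^\rho$ in the whole plane. Hence it is zero if $\rho$ is not an integer. For integer $\rho$ it equals $\re(bz^\rho)$, and $b=0$ by (\ref{cL}). Thus
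\[
\Fr L=\{r^\rho g_x(\theta):\ p\le x\le q\}.
\]
By Theorem \ref{thm:Az} and (\ref{maxg}), the indicator of $L$ is $h$. Since $g_x\ne h$, the growth of $L$ is not completely regular.

\smallskip
\underline{Step IV.} It remains to verify (\ref{L}). The upper estimate follows from Cauchy's inequality. Let $\lambda$ be a zero, $r=|\lambda|$ and $0<\delta<1/2$. By the separation of the moduli, for $s\le\delta r$ there are at most $Csr^{\rho-1}$ other zeros within distance $s$ of $\lambda$. Jensen's formula for $L(z)/(z-\lambda)$ gives
\[
\log|L'(\lambda)|\ge\frac1{2\pi}\int_0^{2\pi}\log|L(\lambda+\delta re^{i\psi})|\,d\psi-\log(\delta r)-C\delta r^\rho .
\]
From any sequence of zeros $\lambda=\lambda_{j,m}\to\infty$ we can extract a subsequence with $x_j\to x$ and $\theta_{j,m}\to\theta$. Then $g_x(\theta)=h(\theta)$. The mean value above, divided by $r^\rho$, tends to the mean of the subharmonic function $|z|^\rho g_x(\arg z)$ over the circle $|z-e^{i\theta}|=\delta$. Therefore, along the subsequence,
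\[
\liminf r^{-\rho}\log|L'(\lambda)|\ge h(\theta)-C\delta .
\]
Since $\delta$ is arbitrary, (\ref{L}) follows.
\end{proof}

Theorems \ref{thm:nec} and \ref{thm:suf} together prove Main Theorem \ref{main}.

\begin{rem}\label{rem:small}
For $\rho\le1$ there is no room for a block. Indeed, $kT\le2\pi$ forces $\rho=k=1$. Then $\beta$ and $\alpha+2\pi$ both lie in $J_{x+2\pi}$, and $g=\sigma_x$ between them by Proposition \ref{prop:trig}. So $g$ is a sinusoid, which Step I of the proof of Theorem \ref{thm:nec} excludes. Hence for these orders $\Fr L=\{H\}$ whenever $h>0$ and $L\in\LL(\rho,h)$. In particular Theorem \ref{thm:suf} fails for $\rho=1$, where every positive indicator has a double loop.
\end{rem}

\section{Smooth indicators and Lagrange series}\label{s:cons}

If the diagram has neither corners nor straight sides, the criterion can be read directly from $h$.

\begin{cor}\label{cor:smooth}
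Let $\rho>1$. Assume that $h>0$ is of class $\mathcal C^1$ and is not a sinusoid on any interval. Then $\LL(\rho,h)$ contains a function which is not of completely regular growth if and only if $h(\theta+T)=h(\theta)$ on some interval of length $T$. For a real analytic $h>0$ this happens if and only if $T$ is a period of $h$.
\end{cor}

\begin{proof}
Under these assumptions each $\Phi(\theta)$ is a point, and $\Phi$ is an increasing homeomorphism of $\R$. If $h(\theta+T)=h(\theta)$ on a closed interval of length $T$, then for $\theta$ in it the supporting sinusoids at $\theta$ and $\theta+T$ coincide. So $\Phi(\theta+T)=\Phi(\theta)+T$, and $R(x+T)=R(x)$ on an interval of length $T$.

Conversely, by Lemma \ref{lem:R}$(ii)$ the curve $\Gamma$ contains no segments, so a double loop has $q=p+T$. If $R$ is differentiable at $\Phi(\theta)\in(p,p+T)$, the same lemma gives $\Phi(\theta+T)=\Phi(\theta)+T$, and then $h(\theta+T)=h(\theta)$. By continuity both equalities hold on $\Phi^{-1}([p,p+T])$. The first of them shows that this interval has length $T$.

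A positive real analytic function is not a sinusoid on any interval, and the last assertion follows from the identity theorem.
\end{proof}

\begin{exa}
Let $\rho>1$ and $h(\theta)=1+\varepsilon\cos\theta$, where $0\le\varepsilon<1$. For $\varepsilon>0$ every function in $\LL(\rho,h)$ has completely regular growth, but for $\varepsilon=0$ this is false. If $\rho$ is irrational, the constants are the only positive real analytic indicators which admit irregular functions.
\end{exa}

\begin{exa}
Let $h\equiv1$ and $L\in\LL(\rho,h)$. Each $g\in\FF$ equals $\cos\rho(\theta-x)$ on finitely many non-overlapping arcs $[x,x+T]$ of the circle, and equals $1$ elsewhere. If there are $m$ arcs, then $-W(g)=\nu_g([0,2\pi))=2\pi\rho(\rho-m)$. So $m$ does not depend on $g$, and $m<\rho$. Consequently $L$ has $(\rho-m+o(1))r^\rho$ zeros in $|z|\le r$. Thus the zeros always have a density, and the growth is completely regular exactly when $m=0$.
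\end{exa}

We end with the meaning of the criterion for interpolation. Let $h>0$ and $L\in\LL(\rho,h)$, and let $f$ be an entire function of finite type whose indicator is everywhere less than $h$. By (\ref{L}), we have $|f(\lambda)/L'(\lambda)|\le Ce^{-\delta|\lambda|^\rho}$ with some $\delta>0$. Hence the Lagrange series
\begin{equation}\label{Lagrange}
\sum_\lambda\frac{f(\lambda)}{L'(\lambda)}\,\frac{L(z)}{z-\lambda}
\end{equation}
converges locally uniformly in $\C$. The question is whether its sum is $f$.

\begin{cor}
Let $\rho>1$ and $h>0$. If $h$ has no double loop, then the sum of $(\ref{Lagrange})$ is $f$ for all $L\in\LL(\rho,h)$ and all $f$ as above. If $h$ has a double loop, then for some $L\in\LL(\rho,h)$ this fails already for $f\equiv1$.
\end{cor}

\begin{proof}
In the first case $L$ has completely regular growth. So $f/L\to0$ uniformly on a sequence of circles $|z|=r_k\to\infty$, and the assertion follows from the residue theorem.

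In the second case take $L$ from Theorem \ref{thm:suf}. If the series for $f\equiv1$ had sum $1$, then $|L(z)|$ would be at least a constant multiple of the distance from $z$ to the zeros. The discs $|z-\lambda|<|\lambda|^{-\rho}$ have finite total area, and outside them we would get $\log|L(z)|\ge-C\log|z|$ for large $|z|$. All functions in $\Fr L$ would then be nonnegative. But each $g_x$ takes negative values.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Azarin} V. Azarin, {\it Growth Theory of Subharmonic Functions}, Birkh\"auser, Basel, 2009.

\bibitem{Br83} A. V. Bratishchev, {\it On a problem of A. F. Leont'ev}, Dokl. Akad. Nauk SSSR 270 (1983), 265--267 (in Russian).

\bibitem{Br84} A. V. Bratishchev, {\it A type of lower estimate for entire functions of finite order, and some applications}, Izv. Akad. Nauk SSSR Ser. Mat. 48 (1984), 451--475 (in Russian).

\bibitem{Conley} C. Conley, {\it Isolated Invariant Sets and the Morse Index}, CBMS Regional Conf. Ser. in Math. 38, Amer. Math. Soc., Providence, 1978.

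\bibitem{Leontev} A. F. Leont'ev, {\it On conditions of expandibility of analytic functions in Dirichlet series}, Math. USSR-Izv. 6 (1972), 1265--1277.

\bibitem{Levin} B. Ya. Levin, {\it Distribution of Zeros of Entire Functions}, revised ed., Amer. Math. Soc., Providence, 1980.

\bibitem{Maergoiz} L. S. Maergoiz, {\it Asymptotic Characteristics of Entire Functions and Their Applications in Mathematics and Biophysics}, Kluwer, Dordrecht, 2003.

\bibitem{Matano} H. Matano, {\it Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982), 401--441.

\bibitem{Ransford} T. Ransford, {\it Potential Theory in the Complex Plane}, Cambridge Univ. Press, Cambridge, 1995.

\bibitem{RT} L. A. Rubel and B. A. Taylor, {\it A Fourier series method for meromorphic and entire functions}, Bull. Soc. Math. France 96 (1968), 53--96.

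\bibitem{Sh03} V. B. Sherstyukov, {\it On a problem of Leont'ev and representing systems of exponentials}, Mat. Zametki 74 (2003), no. 2, 301--313 (in Russian).

\bibitem{Sh13} V. B. Sherstyukov, {\it The problem of Leont'ev on entire functions of completely regular growth}, Izv. Saratov Univ. Math. Mech. Inform. 13 (2013), no. 2(1), 30--35 (in Russian).

\bibitem{Weiss} G. S. Weiss, {\it A homogeneity improvement approach to the obstacle problem}, Invent. Math. 138 (1999), 23--50.

\end{thebibliography}

\end{document}
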